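\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Berry--Esseen Estimate\\
in the Central Limit Theorem for Brown Measures}
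\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Brown measure of a normalized sum of $*$-free operators converges to the circular or elliptic law in total variation. The summands need not be normal, $R$-diagonal, bounded or identically distributed.
For identically distributed summands with a finite moment of order $r$, the error is $o(n^{-(r-2)/4})$ if $2\le r<4$ and $O(n^{-1/2})$ if $r\ge4$.
Both exponents are optimal, so four moments are exactly what the rate $n^{-1/2}$ requires.
The upper bounds come from a pointwise estimate for the Brown density which remains effective close to the edge of the ellipse.
We also show that finite variance is necessary under the normalization $\sqrt n$, and that the Brown measures converge in total variation for every infinitesimal array that satisfies the free central limit theorem with a nondegenerate elliptic limit.
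\end{abstract}


\section{Introduction}

This paper concerns the free central limit theorem for operators that are not self-adjoint.
The spectral distribution of such an operator is its Brown measure \cite{Brown}.
Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\M^\Delta$ be the $*$-algebra of affiliated operators $a$ with $\tau(\log^+|a|)<\infty$.
The Brown measure of $a\in\M^\Delta$ is the probability measure
\[
 \mu_a=\frac1{2\pi}\nabla_z^2\,\tau(\log|z-a|)
\]
on $\C$; see \cite[Section~2]{HS}. For a matrix, it is the normalized counting measure of the eigenvalues.

We write $\beta_r(a)=\tau(|a|^r)$. Suppose that $\tau(a)=0$ and $\beta_2(a)=1$, let $a_1,a_2,\ldots$ be $*$-free copies of $a$, and put
\[
 s_n=\frac{a_1+\cdots+a_n}{\sqrt n},\qquad \mu_n=\mu_{s_n},\qquad \gamma=\tau(a^2).
\]
If $|\gamma|=1$, then $a$ is a multiple of a self-adjoint operator and we are in the usual free central limit theorem. We therefore assume $|\gamma|<1$.
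The free central limit theorem says that $s_n$ converges in $*$-distribution to an elliptic element.
The Brown measure of this element is the uniform distribution $\nu_\gamma$ on the ellipse
\[
 L_\gamma(\DD),\qquad L_\gamma\zeta=\zeta+\gamma\bar\zeta,
\]
where $\DD$ is the open unit disc \cite{HL,BL}. For $\gamma=0$ it is the circular law.
It does not follow that $\mu_n$ converges to $\nu_\gamma$, because the Brown measure is not continuous in the $*$-distribution \cite{Sniady}.
For instance, the $m\times m$ nilpotent Jordan block $J_m$ has Brown measure $\delta_0$, but it converges in $*$-moments to a Haar unitary.

Our aim is to prove that $\mu_n$ does converge, and to find the optimal rate under each moment assumption. We use the total variation distance
$\TV{\mu-\nu}=\sup_B|\mu(B)-\nu(B)|$.
Theorem~\ref{thm:moment} gives an absolute constant $C$ such that, for all $n\ge1$,
\begin{equation}\label{eq:overview}
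 \TV{\mu_n-\nu_\gamma}\le\frac{C}{1-|\gamma|}
 \begin{cases}
 \beta_r(a)^{1/2}\,n^{-(r-2)/4},&2\le r\le4,\\
 \beta_r(a)^{1/(r-2)}\,n^{-1/2},&r\ge4.
 \end{cases}
\end{equation}
For fixed $a$ and $2\le r<4$, the error is $o(n^{-(r-2)/4})$. In particular, finite variance suffices for convergence.
These bounds are special cases of our main inequality, Theorem~\ref{thm:main}, which allows summands with different distributions and assumes no moments beyond those needed to define the Brown measure.

The exponent $\min\{(r-2)/4,1/2\}$ is optimal.
For each $2<r<4$, Theorem~\ref{thm:family} gives one operator $a$ with $\beta_r(a)<\infty$ and $\gamma=0$ such that $\mu_n$ puts mass at least $c_r\,n^{-(r-2)/4}(\log n)^{-3/2}$ outside $\DD$ for all large $n$.
Proposition~\ref{prop:cubic} treats $r\ge4$.
With only a finite variance there is no rate at all (Theorem~\ref{thm:slow}), and with infinite variance all the mass of $\mu_n$ disperses (Theorem~\ref{thm:converse}).
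Finally, Theorem~\ref{thm:array} shows that the discontinuity of the Brown measure never appears in this limit theorem: for any infinitesimal array, convergence in distribution to a nondegenerate elliptic element forces the Brown measures to converge in total variation.

We turn to earlier work. For self-adjoint summands, Bercovici and Voiculescu \cite{BV} and Wang \cite{Wang} proved convergence of the densities. Chistyakov and G\"otze \cite{CG} obtained the rate $n^{-1/2}$ in the Kolmogorov distance under a third moment, and Maejima and Sakuma \cite{MSfree} obtained the Lyapunov bound for non-identically distributed summands.
For Brown measures, the central limit theorems known to us concern $R$-diagonal summands. In that class the formula of Haagerup and Larsen \cite{HL} reduces the problem to a free convolution on the real line.
K\"osters and Tikhomirov \cite{KT} studied the resulting convolution and its stable laws; see also \cite{KPZ}.
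Campbell, O'Rourke and Renfrew \cite{COR} proved a central limit theorem for it, and Kargin \cite{Kargin} proved weak convergence to the circular law for compressions of $R$-diagonal operators of finite variance.
We remove $R$-diagonality, obtain the elliptic limits, and pass from weak convergence to total variation with the optimal exponent.
The assumption of finite variance is the same as in the circular law for random matrices with independent entries \cite{TaoVu}.

The starting point of this work is the paper \cite{MSbool} of Maejima and Sakuma on the Boolean central limit theorem.
They found the optimal exponent $\min\{(r-2)/6,1/2\}$ for the L\'evy distance. Thus the rate $n^{-1/2}$ needs five moments there, although three suffice in the classical and free theories.
The loss is caused by a rare large value which, after scaling, lands next to an atom of the limit.
We find that a related effect occurs within free probability once self-adjointness is dropped.
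A rare large Jordan block has approximate eigenvectors at every point of the unit circle, and a block of total weight $\theta$ pushes mass of order $\sqrt\theta$, up to a logarithm, across the circle. This raises the threshold from three moments to four.

Several tools are taken from earlier papers. We use the Hermitian reduction with $2\times2$ matrices, as in \cite{JN,BSS}. The idea of adding the $R$-transforms on a common domain and continuing the resulting equation along vertical rays is used in the scalar case in \cite{MSfree}. The widely separated scales in our examples follow \cite{MSbool}.
The main additional point is that the Brown density is a derivative of the Cauchy transform at the boundary of its domain. We must control this derivative up to a distance from the edge comparable to the final error.

The sections are arranged as follows. Section~\ref{sec:density} contains the density estimate, and Section~\ref{sec:upper} deduces the upper bounds. Section~\ref{sec:sharp} constructs the examples, and Section~\ref{sec:variance} deals with finite variance and weaker assumptions.
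We denote by $C$ an absolute constant whose value may vary, and the constants in $O(\cdot)$ are absolute unless a subscript is shown.
We write $\rk(a)=\tau(\one_{(0,\infty)}(|a|))$ for the rank, which is subadditive.


\section{A density estimate using the matrix $R$-transform}\label{sec:density}

Let $M_2=M_2(\C)$ and $E=\mathrm{id}\otimes\tau:M_2(\M)\to M_2$. Let $\varphi=\mathrm{tr}\circ E$ be the normalized trace, with norms $\|\cdot\|_p$. Then $\|E[X]\|\le2\|X\|_1$.
For $w\in M_2$, let $t(w)$ be the smallest eigenvalue of $\im w$. For $a\in\M^\Delta$ and $t(w)>0$, put
\[
 A=\begin{pmatrix}0&a\\a^*&0\end{pmatrix},\qquad
 G_a(w)=E[(w-A)^{-1}],\qquad F_a(w)=G_a(w)^{-1}.
\]
We use $U$ in the same way for an operator $u$.
The resolvent has norm at most $1/t(w)$, and the difference of the resolvents for $a$ and $u$ has rank at most $\rk(a-u)$. Hence
\begin{equation}\label{eq:rank}
 \|G_a(w)-G_u(w)\|\le\frac{4\rk(a-u)}{t(w)}.
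\end{equation}

We mostly work in the real vector space $V$ of the matrices
\[
 [z,\eta]=\begin{pmatrix}i\eta&z\\ \bar z&i\eta\end{pmatrix}\qquad(z\in\C,\ \eta\in\R).
\]
Such a matrix is a unitary multiplied by $|[z,\eta]|=(|z|^2+\eta^2)^{1/2}$, and its inverse is $[z,-\eta]/|[z,\eta]|^2$.
For $\eta>0$, block inversion and traciality give $G_a([z,\eta])=[x,-v]$, where
\begin{equation}\label{eq:xv}
 x=\tau\bigl((z-a)(|z-a|^2+\eta^2)^{-1}\bigr),\qquad
 v=\eta\,\tau\bigl((|z-a|^2+\eta^2)^{-1}\bigr)>0.
\end{equation}

The functions $W_\eta(z)=\frac12\tau\log(|z-a|^2+\eta^2)$ are subharmonic and decrease to $\tau(\log|z-a|)$ as $\eta\downarrow0$ \cite[Section~2]{HS}.
Also, $W_\eta(z)$ is the logarithm of the Fuglede--Kadison determinant of $[z,\eta]-A$. Multiplicativity of the determinant gives $W_\eta(z+h)-W_\eta(z)=\re(h\bar x)+o(h)$.
Thus $x$, viewed as a vector field on $\C=\R^2$, is the gradient of $W_\eta$, and
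\begin{equation}\label{eq:brown}
 \mu_a=\lim_{\eta\downarrow0}\frac1{2\pi}\dv x(z,\eta)\,d^2z
\end{equation}
as a vague limit of positive measures. By the divergence theorem,
\begin{equation}\label{eq:disc}
 \mu_a(z_0+R\DD)\le R\,\sup\{|x(z,\eta)|:\ |z-z_0|=R,\ \eta>0\}.
\end{equation}

We recall the matrix-valued $R$-transform \cite{V95}, \cite[Chapter~9]{MiSp}. For bounded $a$ there is a holomorphic map $R_a$ near $0\in M_2$ such that
\begin{equation}\label{eq:R}
 w=F_a(w)+R_a(G_a(w)),\qquad G_a(b^{-1}+R_a(b))=b
\end{equation}
whenever $w$ and $b$ are invertible and $\|w^{-1}\|$, $\|b\|$ are small. It is additive over $*$-free summands.
The first lemma extends it to the domain
\[
 \cD=\bigl\{F\in M_2:\ t(F)>\sqrt\eps/4,\ \ \|F^{-1}\|<5,\ \ \|F\|<20(1+t(F))\bigr\}.
\]

\begin{lemma}\label{lem:R}
Let $\eps>0$ be smaller than a suitable absolute constant. Let $a,u\in\M$ satisfy $\tau(u)=0$ and
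$\lambda:=\beta_4(u)+\rk(a-u)\le\eps^2$, and put
\[
 Q_u(b)=E[UbU]+E[UbUbU].
\]
Then there is a holomorphic map $\cR_a:\cD\to M_2$ which maps $\cD\cap V$ into $V$, equals $R_a(F^{-1})$ when $t(F)$ is large, and satisfies
\begin{equation}\label{eq:Rexp}
 \|\cR_a(F)-Q_u(F^{-1})\|\le C\lambda\bigl(t(F)+t(F)^{-1}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $F\in\cD$ and write $t=t(F)$. Note that $\sqrt\lambda\le\eps\le4\sqrt\eps\,t\le t$.

\smallskip\noindent
\emph{Step 1: The self-energy.}
Let $\|\omega-F\|\le t/2$ and $b=\omega^{-1}$. Since $\|F^{-1}\|\le1/t$, we have
\[
 t(\omega)\ge t/2,\qquad \|b\|\le2\|F^{-1}\|\le\min\{10,2/t\},\qquad \|\omega\|\le21(1+t).
\]
Define $S=\omega G_a(\omega)\omega-\omega$, so that $G_a(\omega)=b(1+Sb)$.
We use the identity $(\omega-U)^{-1}=b+bUb+bU(\omega-U)^{-1}Ub$ twice. As $E[U]=0$, it gives
\[
 S=Q_u(b)+E\bigl[UbU(\omega-U)^{-1}UbU\bigr]+\omega\bigl(G_a(\omega)-G_u(\omega)\bigr)\omega.
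\]
The second term has norm at most $C\beta_4(u)/t$ by H\"older's inequality. The third has norm at most $C(1+t)^2\rk(a-u)/t$ by \eqref{eq:rank}. Hence
\begin{equation}\label{eq:S}
 \|S-Q_u(b)\|\le C\lambda(t+t^{-1}).
\end{equation}
Since $\beta_2(u),\beta_3(u)\le\sqrt\lambda$, both the norm and the Lipschitz constant of $Q_u$ on $\{\|b\|\le10\}$ are at most $C\sqrt\lambda$. Therefore, for small $\eps$,
\[
 \|S\|\le C\sqrt\lambda\,(1+t)\le t/16,\qquad \|Sb\|\le1/8.
\]
The self-energy $K(\omega)=\omega-F_a(\omega)$ equals $(1+Sb)^{-1}S$. It follows that
\begin{equation}\label{eq:K}
 \|K(\omega)\|\le2\|S\|\le t/8,\qquad
 \|K(\omega)-S\|\le2\|S\|^2\|b\|\le C\lambda(t+t^{-1}).
\end{equation}

\smallskip\noindent
\emph{Step 2: Inversion.}
By \eqref{eq:K} and Cauchy's estimate, $X\mapsto K(F+X)$ maps the ball $\|X\|\le t/4$ into itself and has Lipschitz constant at most $1/2$ there. Let $\cR_a(F)$ be its unique fixed point.
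The iterates starting at $0$ are holomorphic in $F$, converge locally uniformly, and lie in $V$ if $F\in V$. So $\cR_a$ is holomorphic and preserves $V$.
For large $t$, \eqref{eq:R} shows that $R_a(F^{-1})$ is a fixed point in the same ball. Hence it equals $\cR_a(F)$.

Finally, take $\omega=F+\cR_a(F)$. Then
\[
 \|\omega^{-1}-F^{-1}\|\le\|\omega^{-1}\|\,\|K(\omega)\|\,\|F^{-1}\|
 \le C\sqrt\lambda\,(1+t)\min\{1,t^{-2}\}\le C\sqrt\lambda .
\]
Thus $\|Q_u(\omega^{-1})-Q_u(F^{-1})\|\le C\lambda$. Together with \eqref{eq:S} and \eqref{eq:K}, this gives \eqref{eq:Rexp}.
\end{proof}

We now fix the setting of the main inequality. Let $a_1,\ldots,a_n\in\M^\Delta$ be $*$-free, and let $u_1,\ldots,u_n\in\M$ be any operators with $\tau(u_j)=0$ and $\sum_j\beta_2(u_j)=1$. In applications, $u_j$ is a centered truncation of $a_j$. Put
\begin{equation}\label{eq:setting}
 s=\sum_ja_j,\qquad \gamma=\sum_j\tau(u_j^2),\qquad
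 \Lambda=\sum_j\bigl(\beta_4(u_j)+\rk(a_j-u_j)\bigr),
\end{equation}
and assume that $\kappa=1-|\gamma|>0$.
The real linear map $L_\gamma$ is symmetric with eigenvalues $1\pm|\gamma|$, so $\|L_\gamma^{-1}\|=1/\kappa$.
The depth of a point $z$ in the ellipse is measured by
\[
 d(z)=1-|L_\gamma^{-1}z|^2.
\]

\begin{proposition}[Density estimate]\label{prop:density}
There is an absolute constant $C_1$ such that, on the open set $\{d>C_1\sqrt\Lambda/\kappa\}$, the measure $\mu_s$ has a density $\rho$ satisfying
\begin{equation}\label{eq:density}
 \bigl|\pi(1-|\gamma|^2)\rho(z)-1\bigr|\le\frac C\kappa\left(\sqrt\Lambda+\frac{\Lambda}{d(z)^2}\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $\eps=\sqrt{2\Lambda}$. Fix $z$ with $d=d(z)\ge C_2\eps/\kappa$, where $C_2$ is a large absolute constant; we will take $C_1=\sqrt2\,C_2$.
Then $|z|\le2$ and $\eps\le\kappa/C_2$. The constants $C$ below do not depend on $C_2$.
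In Steps 1--3 we assume that the $a_j$ are bounded, and we use only the inequality $\Lambda\le\eps^2$.

\smallskip\noindent
\emph{Step 1: The equations.}
Let
\[
 \Omega=\bigl\{[y,\phi]\in V:\ \phi\ge\sqrt\eps,\ \ |[y,\phi]|\ge1/2,\ \ |y|\le5(1+\phi)\bigr\}.
\]
If $[y,\phi]\in\Omega$ and $\|F-[y,\phi]\|\le\phi/2$, then $\phi/2\le t(F)\le3\phi/2$, $\|F^{-1}\|\le4$ and $\|F\|\le5+13t(F)$. Hence $F\in\cD$.
Define $e(F)=\sum_j(\cR_{a_j}(F)-Q_{u_j}(F^{-1}))$. Lemma~\ref{lem:R} and Cauchy's estimate give
\begin{equation}\label{eq:e}
 \|e\|\le C\eps^2(\phi+\phi^{-1}),\qquad \|e'\|\le C\eps^2(1+\phi^{-2})
 \qquad\text{at }[y,\phi]\in\Omega,
\end{equation}
where $e'$ is the derivative. Matrix multiplication shows that
\[
 \sum_jQ_{u_j}([x,-v])=\bigl[\gamma\bar x+m\bar x^2-m'v^2,\ -v-2v\re(m'\bar x)\bigr],
\]
with $m=\sum_j\tau(u_j^3)$ and $m'=\sum_j\tau(u_j^2u_j^*)$. By the Cauchy--Schwarz inequality, $|m|,|m'|\le\eps$.
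In particular, $e$ takes values in $V$ on $\cD\cap V$, and we write $e=[e_1,e_2]$ there.

For $\eta>0$, write
\[
 G_s([z,\eta])=[x,-v],\qquad q=\frac1{|x|^2+v^2},\qquad
 F(\eta)=F_s([z,\eta])=[y,\phi]=[qx,qv].
\]
Let $I$ be the set of $\eta>0$ such that $F(\eta')\in\Omega$ for all $\eta'\ge\eta$.
It is closed in $(0,\infty)$. It contains all large $\eta$, because $F(\eta)-[z,\eta]$ is bounded as $\eta\to\infty$.
The function
\[
 w\longmapsto w-F_s(w)-\sum_j\cR_{a_j}(F_s(w))
\]
is holomorphic in a neighborhood of the ray $\{[z,\eta]:\eta\in I\}$.
By \eqref{eq:R} and additivity, it vanishes near the far end of the ray. Hence it vanishes in a neighborhood of the whole ray. In coordinates,
\begin{align}
 z&=qx+\gamma\bar x+m\bar x^2-m'v^2+e_1,\label{eq:A}\\
 \eta&=qv-v-2v\re(m'\bar x)+e_2,\label{eq:B}
\end{align}
where $e$ is evaluated at $F(\eta)$.

\smallskip\noindent
\emph{Step 2: The ray reaches the boundary.}
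Let $\eta\in I$. Then $q=|F(\eta)|^2\ge1/4$ and $|x|,v\le2$.
Divide \eqref{eq:B} by $\phi=qv$. Using \eqref{eq:e} and $\phi^2\ge\eps$, we obtain
\begin{equation}\label{eq:q}
 \frac1q=1-\frac\eta\phi+O(\eps).
\end{equation}
In particular, $q\ge1-C\eps>2/3$. From \eqref{eq:A} we get
$|y|\le4+C\eps(1+\phi)<5(1+\phi)$. We claim that also
\begin{equation}\label{eq:phi}
 \phi^2\ge d/3.
\end{equation}
We may assume $\phi\le1$. With $q'=\max\{q,1\}$, equation \eqref{eq:A} then reads
\[
 z=q'x+\gamma\bar x+O(\eps).
\]
The symmetric real linear map $x\mapsto L_\gamma^{-1}(q'x+\gamma\bar x)$ has eigenvalues $(q'\pm|\gamma|)/(1\pm|\gamma|)$. Both are at least $\sqrt{q'}$, because
\[
 (q'\pm|\gamma|)^2-q'(1\pm|\gamma|)^2=(q'-1)(q'-|\gamma|^2)\ge0.
\]
Hence $\sqrt q\,|x|\le|L_\gamma^{-1}z|+C\eps/\kappa$. Squaring and using $q|x|^2=1-\phi^2/q$ gives
\[
 \frac{\phi^2}q\ge d-\frac{C\eps}\kappa\ge\frac d2
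\]
if $C_2$ is large. This proves \eqref{eq:phi}.

Since $d/3>\eps$, all three inequalities defining $\Omega$ are strict at $F(\eta)$. So $I$ is also open, and $I=(0,\infty)$.

\smallskip\noindent
\emph{Step 3: The derivative.}
Let $0<\eta\le\eps d^{3/2}$. By \eqref{eq:q} and \eqref{eq:phi},
\[
 |q-1|\le C\eps,\qquad \sqrt d/2\le v\le2,\qquad \eta/v^3\le C\eps .
\]
Keep $\eta$ fixed, and let a dot denote differentiation in $z$ in a direction $\dot z$ with $|\dot z|=1$. Put
\[
 D=|\dot x|+|\dot q|,\qquad \delta=\eps+\frac{\eps^2}{d^2}\le\frac{2\kappa}{C_2}.
\]
The relation $v^2=q^{-1}-|x|^2$ gives $|(v^2)^{\textstyle\cdot}|\le CD$. Thus $|\dot v|\le CD/v$ and $|\dot F|\le CD/v$. By \eqref{eq:e},
\[
 |e_1|+|e_2|\le C\eps^2/v,\qquad |\dot e_1|+|\dot e_2|\le C\eps^2D/v^3.
\]
Write \eqref{eq:B} as $q=1+\eta/v+2\re(m'\bar x)-e_2/v$. Differentiation gives
\[
 |\dot q|\le C\left(\frac\eta{v^3}+\eps+\frac{\eps^2}{v^4}\right)D\le C\delta D.
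\]
For large $C_2$ this implies $D\le2|\dot x|$. Differentiating \eqref{eq:A}, we find
\[
 |\dot z-L_\gamma\dot x|\le|q-1||\dot x|+|\dot q||x|+C\eps D+|\dot e_1|\le C\delta|\dot x|.
\]
Since $|L_\gamma\dot x|\ge\kappa|\dot x|$ and $C\delta\le\kappa/2$, we obtain first $|\dot x|\le2/\kappa$ and then
\[
 |\dot x-L_\gamma^{-1}\dot z|\le C\delta/\kappa^2.
\]
The trace of $L_\gamma^{-1}$ is $2/(1-|\gamma|^2)$, and $1-|\gamma|^2\le2\kappa$. Therefore
\begin{equation}\label{eq:regular}
 \left|\frac{1-|\gamma|^2}2\dv x(z,\eta)-1\right|\le\frac C\kappa\left(\eps+\frac{\eps^2}{d(z)^2}\right).
\end{equation}
This holds on the whole set $\{d>C_2\eps/\kappa\}$ as soon as $\eta\le\eps^{5/2}$.

\smallskip\noindent
\emph{Step 4: Passage to the limit.}
For general $a_j$, consider the bounded $*$-free operators $a_j\one_{[0,M]}(|a_j|)$, with the same $u_j$.
They differ from $a_j$ by operators whose rank tends to zero as $M\to\infty$. So the corresponding value of $\Lambda$ is at most $\eps^2$ for large $M$, and Steps 1--3 apply.
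By \eqref{eq:rank}, the fields $x(\cdot,\eta)$ converge uniformly for fixed $\eta$.
The two inequalities in \eqref{eq:regular} are preserved under limits of distributions.
We let $M\to\infty$ and then $\eta\downarrow0$. By \eqref{eq:brown}, this gives \eqref{eq:density}.
\end{proof}


\section{Upper bounds under moment assumptions}\label{sec:upper}

\begin{theorem}[Main inequality]\label{thm:main}
In the setting \eqref{eq:setting},
\[
 \TV{\mu_s-\nu_\gamma}\le\frac{C\sqrt\Lambda}{1-|\gamma|}.
\]
\end{theorem}

\begin{proof}
Let $d_0=C_1\sqrt\Lambda/\kappa$. We may assume $d_0<1$.
Both measures have mass one, so their distance is the total mass of the positive part of $\nu_\gamma-\mu_s$.
The measure $\nu_\gamma$ has density $1/(\pi(1-|\gamma|^2))$ on the ellipse, and under $\nu_\gamma$ the function $d$ is uniformly distributed on $[0,1]$.
Proposition~\ref{prop:density} therefore gives
\[
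 \TV{\mu_s-\nu_\gamma}\le d_0+\frac C\kappa\int_{d_0}^1\left(\sqrt\Lambda+\frac\Lambda{t^2}\right)dt
 \le d_0+\frac C\kappa\left(\sqrt\Lambda+\frac\Lambda{d_0}\right)\le\frac{C\sqrt\Lambda}\kappa.
 \qedhere
\]
\end{proof}

Truncation changes the mean and the covariance slightly, so we record the effect on the limit.
Let $\sigma>0$ and $|\gamma'|<1$, and let $\nu'$ be the uniform distribution on $c+\sigma L_{\gamma'}(\DD)$. Then
\begin{equation}\label{eq:ellipses}
 \TV{\nu'-\nu_\gamma}\le\frac{Ch}{1-|\gamma|},\qquad h=|c|+|\sigma-1|+|\gamma'-\gamma|.
\end{equation}
Indeed, we may assume that $h/\kappa$ is small. The affine map $\zeta\mapsto L_\gamma^{-1}(c+\sigma L_{\gamma'}\zeta)$ differs from the identity by $O(h/\kappa)$ on $\DD$. Hence the image of $\DD$ lies between the discs of radii $1\pm Ch/\kappa$.

\begin{theorem}\label{thm:moment}
Let $a_1,\ldots,a_n$ be $*$-free with $\tau(a_j)=0$ and $\sum_j\beta_2(a_j)=1$. Let $\gamma=\sum_j\tau(a_j^2)$ and assume $|\gamma|<1$. Then
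\begin{equation}\label{eq:lindeberg}
 \TV{\mu_{a_1+\cdots+a_n}-\nu_\gamma}\le\frac C{1-|\gamma|}
 \Bigl(\sum_j\tau\bigl(\min\{|a_j|^2,|a_j|^4\}\bigr)\Bigr)^{1/2}.
\end{equation}
In the identically distributed case, \eqref{eq:overview} holds. If $2\le r<4$ and $\beta_r(a)<\infty$, then moreover
\[
 \TV{\mu_n-\nu_\gamma}=o\bigl(n^{-(r-2)/4}\bigr).
\]
\end{theorem}

\begin{proof}
Denote the sum on the right of \eqref{eq:lindeberg} by $\ell$. We may assume that $\sqrt\ell/(1-|\gamma|)$ is smaller than any fixed absolute constant. Put
\[
 a_j'=a_j\one_{[0,1]}(|a_j|),\qquad a_j''=a_j-a_j',\qquad c_j=\tau(a_j')=-\tau(a_j'').
\]
We have $\rk(a_j'')\le\beta_1(a_j'')\le\beta_2(a_j'')$, and $\sum_j(\beta_4(a_j')+\beta_2(a_j''))=\ell$.
Also, $|c_j|$ and $|\tau(a_j'a_j'')|$ are at most $\beta_1(a_j'')$. It follows that
\[
 \sum_j|c_j|\le\ell,\qquad
 \sigma^2:=\sum_j\beta_2(a_j'-c_j)=1+O(\ell),\qquad
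 \sum_j\tau\bigl((a_j'-c_j)^2\bigr)=\gamma+O(\ell).
\]
Apply Theorem~\ref{thm:main} to the summands $(a_j-c_j)/\sigma$, with $u_j=(a_j'-c_j)/\sigma$.
Since $\beta_4(a_j'-c_j)\le16\beta_4(a_j')$, we have $\Lambda\le C\ell$. The new parameter $\gamma'$ equals $\gamma+O(\ell)$, so $1-|\gamma'|\ge(1-|\gamma|)/2$.
Brown measures commute with affine maps $z\mapsto c+\sigma z$. Thus \eqref{eq:ellipses}, with $h=O(\ell)$, gives \eqref{eq:lindeberg}.

For $n$ copies of $a/\sqrt n$, we have $\ell=\tau(|a|^2\min\{1,|a|^2/n\})$.
If $2\le r\le4$, then $\min\{1,t\}\le t^{(r-2)/2}$, and so
\[
 n^{(r-2)/2}\,\ell\le\beta_r(a).
\]
For $r<4$ the left side tends to zero by dominated convergence.
For $r\ge4$, H\"older's inequality gives $\beta_4(a)\le\beta_r(a)^{2/(r-2)}$, and we use the case $r=4$.
\end{proof}

\begin{remark}
The right side of \eqref{eq:lindeberg} tends to zero under the Lindeberg condition, provided that $|\gamma|$ stays away from one.
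The proof also covers free compressions. Let $p$ be a projection free from $a$ with $\tau(p)=1/t$.
For bounded $a$, the $R$-transform of $\sqrt t\,pap$ in $(p\M p,t\tau)$ is $tR_{a/\sqrt t}$ \cite[Lecture~14]{NS}.
Replacing each sum over $j$ above by multiplication by $t$, we obtain \eqref{eq:overview} for the Brown measure of $\sqrt t\,pap$, with $n$ replaced by any real $t\ge1$. This extends the convergence theorem of \cite{Kargin} to operators that are not $R$-diagonal.
\end{remark}


\section{Optimality of the convergence exponent}\label{sec:sharp}

The lower bounds use an inequality which holds at every point of the plane and needs no moments.
It comes from the subordination formula for free convolution powers \cite{BB,ABFN}, whose short proof we include.
Let $\psi(t)=t^2/(1+t)^2$.

\begin{lemma}\label{lem:var}
Let $a\in\M^\Delta$ be arbitrary, let $n\ge2$, and let $s_n$ be the sum of $n$ $*$-free copies of $a/\sqrt n$.
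For $w=[z,\eta]$ with $\eta>0$, put
\[
 F=F_{s_n}(w)=[y,\phi],\qquad \omega=\frac wn+\Bigl(1-\frac1n\Bigr)F,\qquad
 Y=F\bigl(\omega-A/\sqrt n\bigr)^{-1}-1.
\]
Then $\eta\le\phi$ and
\begin{equation}\label{eq:var}
 \varphi(|Y|^2)\le\frac1{n-1}.
\end{equation}
Moreover, let $c=(z-y)/n$ and $f\ge|F|$. For every projection $P\in\M$ commuting with $a$,
\begin{equation}\label{eq:varlower}
 \varphi(P|Y|^2)\ge\tau\Bigl(P\,\psi\bigl(|a/\sqrt n-c|/f\bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $G_{a/\sqrt n}(\omega)=F^{-1}$.
If $a$ is bounded and $\eta$ is large, then \eqref{eq:R} gives $w=F+nR_{a/\sqrt n}(F^{-1})$. Hence $\omega=F+R_{a/\sqrt n}(F^{-1})$, and the identity follows from \eqref{eq:R}.
Both sides are real analytic in $\eta>0$, so it holds for all $\eta$. Truncation and \eqref{eq:rank} extend it to unbounded $a$.

Write $\omega=[y',\phi']$. By \eqref{eq:xv}, the identity just proved implies
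\[
 \phi'\,\bigl\|(\omega-A/\sqrt n)^{-1}\bigr\|_2^2=\phi/|F|^2.
\]
It also gives $E[Y]=0$. Therefore $\varphi(|Y|^2)=\phi/\phi'-1$.
Since $\phi'=\eta/n+(1-1/n)\phi$, this proves both $\eta\le\phi$ and \eqref{eq:var}.

For the last assertion, let
\[
 B=A/\sqrt n-[c,0],\qquad X=B+i(\phi-\eta)/n.
\]
Then $B$ is self-adjoint, $\omega-A/\sqrt n=F-X$, and $Y=X(F-X)^{-1}$.
Let $0<t<t'$, and let $\xi$ be in the range of the projection $\Pi=P\one_{[t,t']}(|B|)$.
We have $\|X\xi\|\ge t\|\xi\|$ and $\|(F-X)\xi\|\le f\|\xi\|+\|X\xi\|$. Thus $\xi'=(F-X)\xi$ satisfies
\[
 \|Y\xi'\|=\|X\xi\|\ge\frac t{f+t}\|\xi'\|.
\]
The operator $F-X$ has a bounded inverse. So the vectors $\xi'$ form the range of a subprojection of $P$ equivalent to $\Pi$.
This range meets the spectral subspace $\{|Y|<t/(f+t)\}$ only in zero. Hence
\[
 \varphi(\Pi)\le\varphi\bigl(P\one_{[t/(f+t),\infty)}(|Y|)\bigr).
\]
Letting $t'\to\infty$ and integrating over the level gives \eqref{eq:varlower}.
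\end{proof}

We build the example from Jordan blocks of increasing length and size.
Fix $2<r<4$. Give the algebra $\bigoplus_{k\ge0}M_{k+2}(\C)$ the trace in which the $k$th summand has weight $p_k$, and define
\begin{equation}\label{eq:family}
 a=\bigoplus_{k\ge0}T_kJ_{k+2},\qquad T_k=2^k,\qquad p_k=\frac1{2k^2T_k^r}\quad(k\ge1).
\end{equation}
Here $p_0=1-\sum_{k\ge1}p_k$, and $T_0>0$ is chosen so that $\beta_2(a)=1$.
This is possible because $\sum_{k\ge1}p_kT_k^2\le\pi^2/12<1$.

\begin{theorem}[Optimality for a fixed operator]\label{thm:family}
The operator \eqref{eq:family} satisfies $\tau(a)=\tau(a^2)=0$, and $\beta_u(a)<\infty$ exactly for $0<u\le r$.
There is $c_r>0$ such that, for all sufficiently large $n$,
\[
 \TV{\mu_n-\nu_0}\ge\mu_n(\C\setminus\DD)\ge\frac{c_r}{(\log n)^{3/2}}\,n^{-(r-2)/4}.
\]
\end{theorem}

\begin{proof}
Powers of Jordan blocks have trace zero, and $\beta_u(a)=\sum_kp_k\frac{k+1}{k+2}T_k^u$. This proves the first assertion.

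Given a large $n$, choose $k$ with $4\sqrt n\le T_k<8\sqrt n$, and put
\[
 m=k+2,\qquad \theta=\frac{np_k}m.
\]
Then $\theta$ is comparable to $n^{-(r-2)/2}(\log n)^{-3}$, with constants depending on $r$.
Fix $|z|=1$ and $\eta>0$. We use the notation of Lemma~\ref{lem:var} and write $F^{-1}=[x,-v]$.
By \eqref{eq:disc}, it suffices to prove, for large $n$ and uniformly in $z$ and $\eta$, that
\begin{equation}\label{eq:goal}
 |x|^2\le1-\sqrt\theta/64.
\end{equation}

\smallskip\noindent
\emph{Step 1: The small blocks.}
Let $P_j$ be the central projection onto the $j$th summand, and let $P=\sum_{j<k}P_j$.
Take $f=\max\{|F|,1/2\}$, so that $|c|\le3f/n$.
We apply \eqref{eq:varlower}, using $\psi(t)\ge t^2-2t^3$ and $\tau(Pa)=0$. This gives
\[
 n\varphi(P|Y|^2)\ge\frac{\tau(P|a|^2)}{f^2}-\frac{8\tau(P|a|^3)}{f^3\sqrt n}-\frac C{n^2}.
\]
From \eqref{eq:family},
\[
 1-\tau(P|a|^2)=O_r(T_k^{2-r}),\qquad \tau(P|a|^3)=O_r(1+T_k^{3-r}).
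\]
Combining these estimates with \eqref{eq:var}, we obtain
\begin{equation}\label{eq:budget}
 \frac1{f^2}+n\varphi(P_k|Y|^2)\le1+\delta,\qquad \delta=O_r\bigl(n^{-1/2}+n^{-(r-2)/2}\bigr).
\end{equation}
Since $2<r<4$, we have $\delta\le\sqrt\theta/64$ for large $n$.
In particular $f>1/2$. Thus $f=|F|$ and $f^{-2}=|x|^2+v^2$.

If $|F|>2$, then $|x|<1/2$ and \eqref{eq:goal} holds.
If $|F|\le2$ and $\phi^2\ge\sqrt\theta$, then $v^2=\phi^2/|F|^4\ge\sqrt\theta/16$, and \eqref{eq:goal} follows from \eqref{eq:budget}.

\smallskip\noindent
\emph{Step 2: The resonant block.}
It remains to consider $|F|\le2$ and $\phi^2<\sqrt\theta$. Then $\omega=[y',\phi']$ satisfies $|y'|\le2$ and $\phi'\le\phi$.
On the $k$th summand, $a/\sqrt n=tJ_m$ with $t\ge4$.
For $\xi=(1,y'/t,\ldots,(y'/t)^{m-1})$, only the last coordinate of $(y'-tJ_m)\xi$ can be nonzero, and
\[
 \|(y'-tJ_m)\xi\|=|y'|\,|y'/t|^{m-1}\le2^{2-m}\le n^{-1/2}\|\xi\|.
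\]
For large $n$ we have $1/n\le\sqrt\theta$. Hence the $2m\times2m$ block of $(\omega-A/\sqrt n)^{-1}$ has two singular values which are at least
\[
 (\phi'^2+1/n)^{-1/2}\ge(2\sqrt\theta)^{-1/2}.
\]
Since $|F|>1/2$ and $\theta\to0$, the same block of $Y$ has two singular values which are at least $\frac14(2\sqrt\theta)^{-1/2}$.
Each has weight $p_k/(2m)$. Therefore
\[
 n\varphi(P_k|Y|^2)\ge\frac\theta{32\sqrt\theta}=\frac{\sqrt\theta}{32}.
\]
Now \eqref{eq:budget} gives \eqref{eq:goal} in this case as well.
\end{proof}

The lower bound differs from \eqref{eq:overview} only by a logarithm. It is attained on the unit disc, so the exponent does not improve if total variation is replaced by the discrepancy over discs.
For $r\ge4$, one bounded normal operator shows that the rate cannot be improved.

\begin{proposition}\label{prop:cubic}
Let $a$ be a unitary which is uniformly distributed on the three cube roots of unity. Then $\gamma=0$ and
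\[
 \TV{\mu_n-\nu_0}\ge\frac1{250\sqrt n}\qquad(n\ge1).
\]
\end{proposition}

\begin{proof}
For free, centered, bounded self-adjoint $h_j$, Voiculescu's inequality \cite{V86} states that
\begin{equation}\label{eq:norm}
 \Bigl\|\sum_jh_j\Bigr\|\le\max_j\|h_j\|+2\Bigl(\sum_j\tau(h_j^2)\Bigr)^{1/2}.
\end{equation}
Applied to the real and imaginary parts, it gives $\|s_n\|\le2+2\sqrt2<5$.
The Brown measure of a bounded operator is supported on its spectrum and reproduces the traces of its powers \cite{Brown}. Hence
\[
 \int z^3\,d\mu_n=\tau(s_n^3)=\frac{\tau(a^3)}{\sqrt n}=\frac1{\sqrt n},\qquad \int z^3\,d\nu_0=0.
\]
Both measures are supported on $\{|z|\le5\}$, so $n^{-1/2}\le2\cdot5^3\,\TV{\mu_n-\nu_0}$.
\end{proof}


\section{The case of a finite second moment and beyond}\label{sec:variance}

Theorem~\ref{thm:moment} with $r=2$ gives convergence whenever the variance is finite. We first show that this convergence has no rate.

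\begin{theorem}[No rate under finite variance]\label{thm:slow}
Let $\eps_n>0$ tend to zero. There is an operator $a$ with $\tau(a)=\tau(a^2)=0$ and $\beta_2(a)=1$ such that
\[
 \limsup_{n\to\infty}\frac{\TV{\mu_n-\nu_0}}{\eps_n}=\infty.
\]
\end{theorem}

\begin{proof}
Let $a=0\oplus\bigoplus_{k\ge1}T_kJ_2$, where $2=T_1\le T_2\le\cdots$. The $k$th block has weight $2^{1-k}T_k^{-2}$, and the zero block has the remaining weight.
The $k$th block contributes $2^{-k}$ to $\beta_2(a)$, so $\beta_2(a)=1$.
Let $u^{(k)}$ be the sum of the first $k$ blocks, and put $\sigma_k^2=\beta_2(u^{(k)})=1-2^{-k}$.

Given $T_1,\ldots,T_k$, choose $n_k>n_{k-1}$ and then $T_{k+1}\ge T_k$ so that
\[
 \eps_{n_k}\le4^{-k},\qquad \beta_4(u^{(k)})\le16^{-k}n_k,\qquad T_{k+1}^2\ge16^kn_k.
\]
Then $n_k\rk(a-u^{(k)})\le16^{-k}$.
Apply Theorem~\ref{thm:main} to $n_k$ copies of $a/(\sigma_k\sqrt{n_k})$, taking the corresponding copies of $u^{(k)}/(\sigma_k\sqrt{n_k})$ as the $u_j$. Here $\Lambda\le5\cdot16^{-k}$.
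Thus $\mu_{n_k}$ is within $C4^{-k}$ of the uniform distribution on $\sigma_k\DD$.
The latter is at distance $1-\sigma_k^2=2^{-k}$ from $\nu_0$. Hence
$\TV{\mu_{n_k}-\nu_0}/\eps_{n_k}\ge2^k-C$ for large $k$.
\end{proof}

Next we show that the variance cannot be infinite, even if arbitrary centering is allowed.

\begin{theorem}[Necessity of finite variance]\label{thm:converse}
Let $a\in\M^\Delta$ satisfy $\beta_2(a)=\infty$, and let $\mu_n$ be the Brown measure of the sum of $n$ $*$-free copies of $a/\sqrt n$. Then, for every $R>0$,
\[
 \sup_{z_0\in\C}\mu_n(z_0+R\DD)\longrightarrow0.
\]
\end{theorem}

\begin{proof}
Suppose that the supremum exceeds some $\delta>0$ for infinitely many $n$. For these $n$, \eqref{eq:disc} provides $z$ and $\eta$ with $|x|\ge\delta/R$, and hence $|F|\le f:=R/\delta$.
Lemma~\ref{lem:var}, with $P=1$, gives numbers $c_n\in\C$ such that
\[
 \tau\bigl(g_n(|a-c_n|)\bigr)\le\frac n{n-1}\le2,\qquad g_n(t)=\frac{t^2}{(f+t/\sqrt n)^2}.
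\]
The function $g_n(t)$ increases in both $t$ and $n$.
Choose $M$ with $\tau(\one_{[0,M]}(|a|))\ge1/2$. On the range of this projection, $\|(a-c_n)\xi\|\ge(|c_n|-M)\|\xi\|$.
Hence $g_n((|c_n|-M)_+)\le4$. For $n\ge16$, this implies $|c_n|\le M':=M+4f$.
Adding $c_n$ changes each generalized singular number by at most $M'$. Thus $\tau(g_n((|a|-M')_+))\le2$.
Monotone convergence gives $\tau((|a|-M')_+^2)\le2f^2$, which contradicts $\beta_2(a)=\infty$.
\end{proof}

Under other normalizations, summands of infinite variance can have an elliptic limit. The last theorem covers all such cases.
An array $(a_{nj})$ is called infinitesimal if $\max_j\tau(\one_{(\delta,\infty)}(|a_{nj}|))\to0$ for every $\delta>0$.

\begin{theorem}[Infinitesimal arrays]\label{thm:array}
Let $(a_{nj})_{1\le j\le k_n}$ be an infinitesimal array in $\M^\Delta$ with $*$-free rows. Let $s_n=c_n+\sum_ja_{nj}$, where $c_n\in\C$, and let $|\gamma|<1$.
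Suppose that, for every $\alpha\in\R$, the distribution of $\re(e^{-i\alpha}s_n)$ converges weakly to the centered semicircle law of variance
$\frac12(1+\re(e^{-2i\alpha}\gamma))$. Then
\[
 \TV{\mu_{s_n}-\nu_\gamma}\longrightarrow0.
\]
\end{theorem}

\begin{proof}
Let $h_{nj}$ stand for either the real or the imaginary part of $a_{nj}$. These operators form an infinitesimal array with free rows, whose shifted row sums have a semicircular limit.
By the theorem of Chistyakov and G\"otze \cite{CG}, the corresponding classical convolutions, suitably shifted, converge to the normal law with the same variance.
The classical criterion for normal convergence \cite[Chapter~IV]{Petrov} then gives
\[
 \sum_j\tau\bigl(\one_{(\delta,\infty)}(|h_{nj}|)\bigr)\longrightarrow0\qquad(\delta>0),
\]
and shows that the variances of the $h_{nj}$ truncated at level one have a sum converging to the limiting variance.
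Choose $\delta_n\to0$ so slowly that the displayed limit holds with $\delta=\delta_n$ for both parts. The sum of the variances truncated at level $\delta_n$ then has the same limit.

Let $a'_{nj}$ be obtained from $a_{nj}$ by truncating its real and imaginary parts at level $\delta_n$. Put
\[
 u_{nj}=a'_{nj}-\tau(a'_{nj}),\qquad b_n=c_n+\sum_j\tau(a'_{nj}),\qquad \sigma_n^2=\sum_j\beta_2(u_{nj}).
\]
The two limiting variances add up to one, so
\[
 \sigma_n\longrightarrow1,\qquad \|u_{nj}\|\le4\delta_n,\qquad \sum_j\rk(a_{nj}-a'_{nj})\longrightarrow0.
\]
By the rank bound, $\re(e^{-i\alpha}(b_n+\sum_ju_{nj}))$ has the same weak limit as $\re(e^{-i\alpha}s_n)$.
By \eqref{eq:norm}, the sums $\sum_ju_{nj}$ are uniformly bounded in norm. Therefore the means and variances converge for every $\alpha$. This gives
\[
 b_n\longrightarrow0,\qquad \sum_j\tau(u_{nj}^2)\longrightarrow\gamma.
\]
Apply Theorem~\ref{thm:main} to the summands $(a_{nj}-\tau(a'_{nj}))/\sigma_n$, with $u_{nj}/\sigma_n$ as the $u_j$. Then
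$\Lambda\le16\delta_n^2/\sigma_n^2+o(1)\to0$, and \eqref{eq:ellipses} completes the proof.
\end{proof}


\end{document}
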